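\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\dmu{\,\mathrm{d}\mu}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\sign}{sign}

\title[Regularisation of nonlinear semigroups by truncation]{Regularisation
  effects of nonlinear semigroups by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47H06, 47H20, 35K55, 35B65}
\keywords{Nonlinear semigroups, completely accretive operators,
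  Gagliardo-Nirenberg inequalities, truncation, regularity.}

\begin{document}

\begin{abstract}
  Coulhon and Hauer proved that a single Gagliardo-Nirenberg type
  inequality for a quasi $m$-completely accretive operator yields
  $L^{s}$-$L^{\infty}$-regularisation estimates for the associated
  nonlinear semigroup. We give a short and elementary proof of their
  theorem. Because the semigroup is Lipschitz continuous for the
  $L^{\infty}$-norm, an $L^{q}$-$L^{r}$ estimate for the difference of
  two trajectories passes to the part of this difference above any
  level. An induction on level sets then gives the result for all
  admissible $s$ at once, with no interpolation theory. The argument
  also removes an auxiliary parameter from the statement and lowers the
  exponential growth rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The story so far}

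For linear symmetric submarkovian semigroups, Sobolev inequalities
correspond to polynomial bounds on $\norm{T_{t}}_{1\to\infty}$
(Varopoulos~\cite{Va}). To obtain such a bound it is enough to have one
$L^{q}$-$L^{r}$ estimate with $q<r$, which can then be extrapolated to
the endpoints by H\"older's inequality and duality (Coulhon~\cite{Co}).
Duality is lost for nonlinear semigroups. There, $L^{\infty}$ was
reached by B\'enilan~\cite{Be} through truncations of the resolvent, by
V\'eron~\cite{Ve} through a family of Sobolev inequalities indexed by the
Lebesgue exponent, and by Cipriani and Grillo~\cite{CG} through
logarithmic Sobolev inequalities.

In 2016, Coulhon and Hauer~\cite{CH} showed that for completely
accretive operators \emph{one} inequality suffices. After deriving an
$L^{q}$-$L^{r}$ estimate, they prove a nonlinear interpolation theorem
for the mean spaces of Lions and Peetre, with explicit constants, and
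identify the relevant mean spaces isometrically with Lebesgue spaces.
This gives a scale of estimates on which they run a Moser type iteration.
A further extrapolation lowers the exponent of the initial datum
(see~\cite[Sections~4.1--4.3 and Appendix~B]{CH}). We know of no other
proof of their theorem in this generality.

Another classical road to $L^{\infty}$ is the level set method of
De~Giorgi~\cite{DG} and Stampacchia~\cite{St}. It has been used for decay
estimates by Porzio~\cite{Po} and by Caffarelli and Vasseur~\cite{CV},
for abstract accretive operators by Collier and Hauer~\cite{ClH}, and for
resolvents of nonlinear Dirichlet forms by Chill and Claus~\cite{CC}. The
works closest to this note are \cite{Po} and~\cite{ClH}. Their abstract
results start from a family of inequalities indexed by the truncation
level, which has to be checked for the equation at hand. No such family
is among the hypotheses of the theorem of Coulhon and Hauer.

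Our point is that the semigroup itself supplies the missing family. If
$T_{t}$ is a contraction for the $L^{\infty}$-norm and
$G_{k}(x)=\sign(x)(\abs{x}-k)^{+}$, then
\begin{equation}
  \label{eq:idea}
  \big(\abs{T_{t}u-T_{t}\hat{u}}-k\big)^{+}\le
  \big\lvert T_{t}\big(\hat{u}+G_{k}(u-\hat{u})\big)-T_{t}\hat{u}\big\rvert,
\end{equation}
because $u$ and $\hat{u}+G_{k}(u-\hat{u})$ differ by at most $k$. An
$L^{q}$-$L^{r}$ estimate applied to the right-hand side is exactly what
the level set method needs.

\subsection{Main results}

Let $(\Sigma,\mu)$ be a $\sigma$-finite measure space and write $L^{q}$
for the real space $L^{q}(\Sigma,\mu)$. The bracket $[\cdot,\cdot]_{q}$
and complete accretivity are recalled in Section~\ref{sec:framework}.

\begin{definition}[{\cite[Definition~1.1]{CH}}]
  Let $1\le q<\infty$, $1\le r\le\infty$, $\sigma,C>0$ and
  $\varrho,\omega\ge0$. For an operator $A\subseteq L^{q}\times L^{q}$,
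  consider the \emph{Gagliardo-Nirenberg type inequality}
  \begin{equation}
    \label{eq:GN}
    \norm{u-\hat{u}}_{r}^{\sigma}\le C\,
    \Big([u-\hat{u},v-\hat{v}]_{q}+\omega\norm{u-\hat{u}}_{q}^{q}\Big)\,
    \norm{u-\hat{u}}_{q}^{\varrho}.
  \end{equation}
  We say that it holds \emph{with differences} if it is true for all
  $(u,v),(\hat{u},\hat{v})\in A$. We say that it holds \emph{at $u_{0}$}
  if $(u_{0},0)\in A$ and it is true for all $(u,v)\in A$ and
  $(\hat{u},\hat{v})=(u_{0},0)$.
\end{definition}

To these parameters we attach $\alpha=\frac{1}{\sigma}$ and
$\gamma=\frac{q+\varrho}{\sigma}$ and, for $r<\infty$ and
$1\le s<\infty$,
\begin{equation}
  \label{eq:exponents}
  \delta=\frac{\gamma}{q}-\frac{1}{r},\qquad
  E_{s}=1-\gamma+s\delta,\qquad
  \alpha_{s}=\frac{\alpha}{E_{s}},\qquad
  \gamma_{s}=\frac{s\delta}{E_{s}}.
\end{equation}
Thus $\delta>0$ means that $\gamma r>q$. The first result is a slightly
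sharpened form of~\cite[Theorem~1.2]{CH}.

\begin{theorem}
  \label{thm:main}
  Let $A+\omega I$ be $m$-completely accretive in $L^{q}$ with dense
  domain, and let $\{T_{t}\}_{t\ge0}$ be the semigroup generated by $-A$.
  Suppose that \eqref{eq:GN} holds with differences.
  \begin{enumerate}
  \item For all $t>0$ and $u,\hat{u}\in L^{q}$,
    \begin{equation}
      \label{eq:qr}
      \norm{T_{t}u-T_{t}\hat{u}}_{r}\le
      \big(\tfrac{C}{q}\big)^{\alpha}\,t^{-\alpha}\,
      e^{\omega(\gamma+1)t}\,\norm{u-\hat{u}}_{q}^{\gamma}.
    \end{equation}
  \item Let $r<\infty$, $\delta>0$, $1\le s<\infty$ and $E_{s}>0$. There
    is $c=c(q,r,s,\sigma,\varrho)$ such that
    \begin{equation}
      \label{eq:sinfty}
      \norm{T_{t}u-T_{t}\hat{u}}_{\infty}\le
      c\,C^{\alpha_{s}}\big(\omega+\tfrac{1}{t}\big)^{\alpha_{s}}\,
      e^{\omega\gamma_{s}t}\,\norm{u-\hat{u}}_{s}^{\gamma_{s}}
    \end{equation}
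    for all $t>0$ and $u,\hat{u}\in L^{q}$ with $u-\hat{u}\in L^{s}$.
  \item If, in addition, $(u_{0},0)\in A$ for some
    $u_{0}\in L^{1}\cap L^{\infty}$, then each $T_{t}$ extends
    continuously from $L^{q}\cap L^{s}$ to $L^{s}$, and \eqref{eq:sinfty}
    holds for all $u,\hat{u}\in L^{s}$.
  \end{enumerate}
\end{theorem}

The same proof gives the version without
differences~\cite[Theorem~1.4]{CH}.

\begin{theorem}
  \label{thm:main-bis}
  If \eqref{eq:GN} is only assumed to hold at some
  $u_{0}\in L^{1}\cap L^{\infty}$, then the three statements of
  Theorem~\ref{thm:main} remain true for $\hat{u}=u_{0}$.
\end{theorem}

Both theorems are obtained by combining Theorem~\ref{thm:qr}
(Section~\ref{sec:gn}) with Theorem~\ref{thm:extrapolation}
(Section~\ref{sec:extrapolation}). The only result we take from the
literature is the Crandall-Liggett theorem.

In~\cite{CH}, the $L^{s}$-$L^{\infty}$ estimate is expressed through an
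auxiliary parameter $m_{0}$. We recover it in that form as well.

\begin{corollary}
  \label{cor:original}
  Under the hypotheses of Theorem~\ref{thm:main}, suppose that
  $r<\infty$, that $\kappa:=\gamma r/q>1$, and that $(u_{0},0)\in A$ for
  some $u_{0}\in L^{1}\cap L^{\infty}$. Let $m_{0}\ge q/\gamma$ satisfy
  $M:=(\kappa-1)m_{0}+q(\frac{1}{\gamma}-1)>0$, and put
  \begin{displaymath}
    \alpha^{\ast}=\frac{q}{\sigma\gamma M},\qquad
    \beta^{\ast}=\frac{\gamma\kappa-1}{M}+1,\qquad
    \gamma^{\ast}=\frac{(\kappa-1)m_{0}}{M}.
  \end{displaymath}
  Let $1\le s\le\kappa m_{0}$ and $\theta=s/(\kappa m_{0})$, and suppose
  that $\gamma^{\ast}(1-\theta)<1$. Then there is a constant $c'$ such
  that
  \begin{displaymath}
    \norm{T_{t}u-T_{t}\hat{u}}_{\infty}\le c'\,t^{-\alpha_{s}}\,
    e^{\omega\beta_{s}t}\,\norm{u-\hat{u}}_{s}^{\gamma_{s}}
  \end{displaymath}
  for all $t>0$ and $u,\hat{u}\in L^{s}$, where
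  \begin{equation}
    \label{eq:original}
    \alpha_{s}=\frac{\alpha^{\ast}}{1-\gamma^{\ast}(1-\theta)},\quad
    \beta_{s}=\frac{\beta^{\ast}/2+\gamma^{\ast}\theta}
                   {1-\gamma^{\ast}(1-\theta)},\quad
    \gamma_{s}=\frac{\gamma^{\ast}\theta}{1-\gamma^{\ast}(1-\theta)}.
  \end{equation}
  Under the hypotheses of Theorem~\ref{thm:main-bis}, the same holds for
  $\hat{u}=u_{0}$.
\end{corollary}

\begin{remark}
  The values of $\alpha_{s}$ and $\gamma_{s}$ in~\eqref{eq:original}
  turn out to be those in~\eqref{eq:exponents}, so they do not depend on
  $m_{0}$, and $\beta_{s}$ is always larger than $\gamma_{s}$.

  The restriction on $s$ is printed as $\gamma(1-\theta)<1$
  in~\cite[Theorems~1.2 and~1.4]{CH}. It has to be read with
  $\gamma^{\ast}$, which is what the proof given there requires. For
  $\gamma\le1$ both conditions are automatic. If
  $\gamma^{\ast}(1-\theta)\ge1$, then either the
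  exponents~\eqref{eq:original} are undefined, or $\alpha_{s}<0$ and the
  estimate fails as $t\to0+$ for any two distinct
  $u,\hat{u}\in L^{q}\cap L^{s}$. Hence no meaningful case is left out.
\end{remark}

We do not consider~\cite[Theorem~1.5]{CH}. That separate result deals
with operators of porous medium type, whose semigroups need not be
Lipschitz continuous for the $L^{\infty}$-norm, and it assumes a whole
family of Sobolev inequalities.

\section{Framework}
\label{sec:framework}

We allow $\norm{f}_{\ell}=\infty$ for a measurable function $f$. If
$f_{n}\to f$ in some Lebesgue space, then
\begin{equation}
  \label{eq:lsc}
  \norm{f}_{\ell}\le\liminf_{n\to\infty}\norm{f_{n}}_{\ell}
  \qquad\text{for every $1\le\ell\le\infty$,}
\end{equation}
as one sees from almost everywhere convergent subsequences and Fatou's
lemma.

\subsection{Brackets}

For $f,g\in L^{q}$, the \emph{$q$-bracket} $[f,g]_{q}$ is the right
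derivative at $h=0$ of the convex function
$h\mapsto\frac{1}{q}\norm{f+hg}_{q}^{q}$. It equals
$\int_{\{f\ne0\}}\abs{f}^{q-2}fg\dmu$, to which
$\int_{\{f=0\}}\abs{g}\dmu$ is added if $q=1$. Hence
$[f,g+\omega f]_{q}=[f,g]_{q}+\omega\norm{f}_{q}^{q}$, and convexity gives
\begin{equation}
  \label{eq:bracket}
  qh\,\big([f,g]_{q}+\omega\norm{f}_{q}^{q}\big)\le
  \norm{f+h(g+\omega f)}_{q}^{q}-\norm{f}_{q}^{q}
  \qquad\text{for every $h>0$.}
\end{equation}

\subsection{Completely accretive operators and their semigroups}

Following B\'enilan and Crandall~\cite{BC}, an operator
$B\subseteq L^{q}\times L^{q}$ is \emph{$m$-completely accretive} if, for
every $h>0$, the resolvent $R=(I+hB)^{-1}$ is a mapping defined on all of
$L^{q}$ and
\begin{displaymath}
  \int_{\Sigma}j(Rf-R\hat{f})\dmu\le\int_{\Sigma}j(f-\hat{f})\dmu
\end{displaymath}
for all $f,\hat{f}\in L^{q}$ and all convex, lower semicontinuous
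$j:\R\to[0,\infty]$ with $j(0)=0$. The choices $j=\abs{\cdot}^{\ell}$ and
$j=(\abs{\cdot}-k)^{+}$, $k\ge0$, show that $R$ is a contraction for
every $L^{\ell}$-norm, $1\le\ell\le\infty$.

Let $A+\omega I$ be such an operator, with dense domain. For $h>0$ with
$h\omega<1$, put $\lambda=(1-h\omega)^{-1}\ge1$. Then
\begin{equation}
  \label{eq:identity}
  \lambda\,(u+hv)=u+\lambda h\,(v+\omega u)
  \qquad\text{for all $u,v\in L^{q}$.}
\end{equation}
So $J_{h}=(I+hA)^{-1}$ is given on $L^{q}$ by
$J_{h}f=(I+\lambda h(A+\omega I))^{-1}(\lambda f)$, and
\begin{equation}
  \label{eq:resolvent}
  \norm{J_{h}f-J_{h}\hat{f}}_{\ell}\le\lambda\,\norm{f-\hat{f}}_{\ell}
  \qquad\text{for every $1\le\ell\le\infty$.}
\end{equation}
The Crandall-Liggett theorem~\cite[Theorem~I]{CL} states that if
$A+\omega I$ is $m$-accretive in a Banach space, then the limit
$T_{t}u=\lim_{n\to\infty}J_{t/n}^{n}u$ exists for all $t\ge0$ and
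$u\in\overline{D(A)}$ and defines a strongly continuous semigroup on
$\overline{D(A)}$. This is the semigroup \emph{generated by $-A$}; here it
acts on all of $L^{q}$. By \eqref{eq:resolvent} and~\eqref{eq:lsc},
\begin{equation}
  \label{eq:growth}
  \norm{T_{t}u-T_{t}\hat{u}}_{\ell}\le
  e^{\omega t}\,\norm{u-\hat{u}}_{\ell}
  \qquad\text{for all $t\ge0$ and $u,\hat{u}\in L^{q}$,}
\end{equation}
whenever $1\le\ell\le\infty$. Finally, $(u_{0},0)\in A$ implies
$J_{h}u_{0}=u_{0}$, and so $T_{t}u_{0}=u_{0}$.

\section{From a Gagliardo-Nirenberg type inequality to
  $L^{q}$-$L^{r}$-regularity}
\label{sec:gn}

In this section we establish~\eqref{eq:qr}. The argument is an abridged
form of the time discretisation in~\cite{Ve} and~\cite[Section~3]{CH}:
instead of passing to the limit in a time integral, we select one good
step of the scheme.

\begin{theorem}
  \label{thm:qr}
  Let $A+\omega I$ be $m$-completely accretive in $L^{q}$ with dense
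  domain. If \eqref{eq:GN} holds with differences (respectively, at
  $u_{0}$), then \eqref{eq:qr} holds for all $t>0$, $u\in L^{q}$ and
  $\hat{u}\in L^{q}$ (respectively, $\hat{u}=u_{0}$).
\end{theorem}

\begin{proof}
  Fix an integer $n>\omega t$, and let $h=t/n$ and
  $\lambda=(1-h\omega)^{-1}$. Put $f_{i}=J_{h}^{i}u$,
  $\hat{f}_{i}=J_{h}^{i}\hat{u}$ and $w_{i}=f_{i}-\hat{f}_{i}$. For
  $1\le i\le n$, we have $v_{i}:=(f_{i-1}-f_{i})/h\in Af_{i}$ and
  $\hat{v}_{i}:=(\hat{f}_{i-1}-\hat{f}_{i})/h\in A\hat{f}_{i}$. If
  $\hat{u}=u_{0}$, then $(\hat{f}_{i},\hat{v}_{i})=(u_{0},0)$. So in both
  cases \eqref{eq:GN} gives
  \begin{displaymath}
    \norm{w_{i}}_{r}^{\sigma}\le C\,b_{i}\,\norm{w_{i}}_{q}^{\varrho},
    \qquad\text{where }
    b_{i}=[w_{i},v_{i}-\hat{v}_{i}]_{q}+\omega\norm{w_{i}}_{q}^{q}.
  \end{displaymath}
  By~\eqref{eq:identity},
  $\lambda w_{i-1}=w_{i}+\lambda h(v_{i}-\hat{v}_{i}+\omega w_{i})$, so
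  \eqref{eq:bracket} yields
  \begin{displaymath}
    q\lambda h\,b_{i}\le
    \lambda^{q}\norm{w_{i-1}}_{q}^{q}-\norm{w_{i}}_{q}^{q}.
  \end{displaymath}
  The right-hand side is non-negative by~\eqref{eq:resolvent}, and
  $\lambda\ge1$. Hence the numbers $x_{i}=\lambda^{n-i}\norm{w_{i}}_{q}$
  are non-increasing and satisfy $qh\,b_{i}\le x_{i-1}^{q}-x_{i}^{q}$.
  Summing over $1\le i\le n$, we find an index $i$ with
  $b_{i}\le x_{0}^{q}/(qt)$. As $\norm{w_{i}}_{q}\le x_{0}$, this index
  satisfies $\norm{w_{i}}_{r}^{\sigma}\le\frac{C}{qt}\,x_{0}^{q+\varrho}$.
  By~\eqref{eq:resolvent} for $\ell=r$,
  \begin{displaymath}
    \norm{w_{n}}_{r}\le\lambda^{n}\norm{w_{i}}_{r}\le
    \big(\tfrac{C}{qt}\big)^{\alpha}\,\lambda^{n(\gamma+1)}\,
    \norm{u-\hat{u}}_{q}^{\gamma}.
  \end{displaymath}
  As $n\to\infty$, we have $\lambda^{n}\to e^{\omega t}$ and
  $w_{n}\to T_{t}u-T_{t}\hat{u}$ in $L^{q}$. Thus \eqref{eq:qr} follows
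  from~\eqref{eq:lsc}.
\end{proof}

\section{Nonlinear extrapolation}
\label{sec:extrapolation}

We now pass from an $L^{q}$-$L^{r}$ estimate to $L^{s}$-$L^{\infty}$
estimates. The generator plays no part in this step, and no order between
$q$, $r$ and $s$ is assumed. Throughout the section, $1\le q,r,s<\infty$
and $\alpha,\gamma>0$ are such that $\delta>0$ and $E_{s}>0$
in~\eqref{eq:exponents}.

\begin{theorem}
  \label{thm:extrapolation}
  Let $\omega\ge0$ and let $\{T_{t}\}_{t\ge0}$ be a semigroup on $L^{q}$
  satisfying \eqref{eq:growth} for $\ell\in\{q,s,\infty\}$. Let
  $\mathcal{O}\subseteq L^{q}$ be invariant under every $T_{t}$, and
  suppose that for some $K>0$,
  \begin{equation}
    \label{eq:hyp}
    \norm{T_{t}u-T_{t}\hat{u}}_{r}\le K\,t^{-\alpha}\,
    e^{\omega(\gamma+1)t}\,\norm{u-\hat{u}}_{q}^{\gamma}
  \end{equation}
  for all $t>0$, $u\in L^{q}$ and $\hat{u}\in\mathcal{O}$. Then there is
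  $c=c(q,r,s,\alpha,\gamma)$ such that, for the same $t$, $u$ and
  $\hat{u}$,
  \begin{equation}
    \label{eq:concl}
    \norm{T_{t}u-T_{t}\hat{u}}_{\infty}\le c\,K^{1/E_{s}}
    \big(\omega+\tfrac{1}{t}\big)^{\alpha_{s}}\,e^{\omega\gamma_{s}t}\,
    \norm{u-\hat{u}}_{s}^{\gamma_{s}}.
  \end{equation}
\end{theorem}

The proof rests on the two lemmas below.

\subsection{A truncation inequality}

The first lemma is~\eqref{eq:idea} with the growth factor taken into
account. Splitting a function at a level is the standard device for
interpolating with $L^{\infty}$; for nonlinear mappings,
see~\cite{BS,BC}. Here we use the splitting directly.

\begin{lemma}
  \label{lem:truncation}
  Under the hypotheses of Theorem~\ref{thm:extrapolation}, let
  $u\in L^{q}$, $\hat{u}\in\mathcal{O}$ and
  $w(t)=e^{-\omega t}(T_{t}u-T_{t}\hat{u})$. Then, for all
  $0\le\tau<t$ and $k>0$,
  \begin{displaymath}
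    \norm{(\abs{w(t)}-k)^{+}}_{r}\le K\,e^{\omega\gamma t}\,
    (t-\tau)^{-\alpha}\,\norm{(\abs{w(\tau)}-k)^{+}}_{q}^{\gamma}.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Let $g=\sign(w(\tau))\,(\abs{w(\tau)}-k)^{+}$ and
  $f=T_{\tau}\hat{u}+e^{\omega\tau}g\in L^{q}$. Then
  $\abs{T_{\tau}u-f}=e^{\omega\tau}\abs{w(\tau)-g}\le e^{\omega\tau}k$.
  So \eqref{eq:growth} for $\ell=\infty$ gives
  $\abs{T_{t}u-T_{t-\tau}f}\le e^{\omega t}k$ almost everywhere, whence
  \begin{displaymath}
    (\abs{w(t)}-k)^{+}\le
    e^{-\omega t}\,\abs{T_{t-\tau}f-T_{t-\tau}(T_{\tau}\hat{u})}.
  \end{displaymath}
  Since $T_{\tau}\hat{u}\in\mathcal{O}$, we may apply~\eqref{eq:hyp}. It
  bounds the $L^{r}$-norm of the right-hand side by
  \begin{displaymath}
    e^{-\omega t}\,K(t-\tau)^{-\alpha}\,e^{\omega(\gamma+1)(t-\tau)}\,
    \norm{e^{\omega\tau}g}_{q}^{\gamma}
    =K\,e^{\omega(\gamma t-\tau)}\,(t-\tau)^{-\alpha}\,\norm{g}_{q}^{\gamma},
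  \end{displaymath}
  and the claim follows.
\end{proof}

\subsection{Extrapolation towards $L^{\infty}$}

The second lemma is a statement about real functions only. Its induction
is that of De~Giorgi~\cite{DG} and Stampacchia~\cite{St}, with dyadic
times and levels as in~\cite{CV,Po,ClH}. The passage from $t/2$ to $t$ is
a variant of the absorption argument in~\cite{Co}
and~\cite[Section~4.1]{CH}.

\begin{lemma}
  \label{lem:levels}
  Let $K,N,t^{\ast}>0$, and let $w(t)$, $0\le t\le t^{\ast}$, be
  measurable functions on $\Sigma$ such that
  \begin{enumerate}[(a)]
  \item $\norm{w(t)}_{s}\le N$ for every $t$, and
    $t\mapsto\norm{w(t)}_{\infty}$ is finite and non-increasing;
  \item for all $0\le\tau<t\le t^{\ast}$ and $k>0$,
    \begin{displaymath}
      \norm{(\abs{w(t)}-k)^{+}}_{r}\le K\,(t-\tau)^{-\alpha}\,
      \norm{(\abs{w(\tau)}-k)^{+}}_{q}^{\gamma}.
    \end{displaymath}
  \end{enumerate}
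  Put $\nu=(1+\alpha)/\delta$ and
  $c_{0}=2^{\,\nu/r+2(1+\alpha)+\gamma\alpha_{s}+s\delta}$. Then
  \begin{equation}
    \label{eq:bound}
    \norm{w(t)}_{\infty}\le
    H(t):=\big(c_{0}\,K\,N^{s\delta}\,t^{-\alpha}\big)^{1/E_{s}}
    \qquad\text{for every $0<t\le t^{\ast}$.}
  \end{equation}
\end{lemma}

\begin{proof}
  Since $\norm{w(t)}_{\infty}\le\norm{w(0)}_{\infty}<\infty$ and
  $H(t)\to\infty$ as $t\to0+$, the bound \eqref{eq:bound} holds for all
  small $t$. It therefore suffices to prove it at a time $t\le t^{\ast}$,
  assuming it at $t/2$. Write $H=H(t)$. By this assumption and~(a),
  \begin{equation}
    \label{eq:apriori}
    \norm{w(\tau)}_{\infty}\le H(t/2)=2^{\alpha_{s}}H
    \qquad\text{for $t/2\le\tau\le t$.}
  \end{equation}
  For $n\ge1$, set
  \begin{displaymath}
    t_{n}=(1-2^{-n})\,t,\qquad k_{n}=(1-2^{-n})\,H,\qquad
    y_{n}=\sup_{t_{n}\le\tau\le t}\mu\big(\{\abs{w(\tau)}>k_{n}\}\big).
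  \end{displaymath}
  Apply~(b) at the level $k_{n}$, between $t_{n}$ and any time
  $\tau\in[t_{n+1},t]$. On the left, $(\abs{w(\tau)}-k_{n})^{+}$ exceeds
  $2^{-n-1}H$ wherever $\abs{w(\tau)}>k_{n+1}$. On the right,
  $\tau-t_{n}\ge2^{-n-1}t$, and by~\eqref{eq:apriori} the function
  $(\abs{w(t_{n})}-k_{n})^{+}$ is at most $2^{\alpha_{s}}H$ and vanishes
  outside a set of measure at most $y_{n}$. Hence
  \begin{displaymath}
    2^{-n-1}H\,y_{n+1}^{1/r}\le K\,(2^{-n-1}t)^{-\alpha}\,
    (2^{\alpha_{s}}H)^{\gamma}\,y_{n}^{\gamma/q}.
  \end{displaymath}
  Since $\frac{\gamma}{q}=\delta+\frac{1}{r}$, this reads
  \begin{equation}
    \label{eq:recursion}
    y_{n+1}^{1/r}\le
    \Big(2^{(n+1)(1+\alpha)+\gamma\alpha_{s}}\,K\,t^{-\alpha}\,
    H^{\gamma-1}\,y_{n}^{\delta}\Big)\,y_{n}^{1/r}.
  \end{equation}
  We claim that
  \begin{equation}
    \label{eq:induction}
    y_{n}\le2^{-(n-1)\nu}\,(2N/H)^{s}\qquad\text{for every $n\ge1$.}
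  \end{equation}
  For $n=1$, this is Chebyshev's inequality in $L^{s}$. If
  \eqref{eq:induction} holds for $n$, then, because $\nu\delta=1+\alpha$,
  the bracket in~\eqref{eq:recursion} is at most
  \begin{displaymath}
    2^{\,2(1+\alpha)+\gamma\alpha_{s}+s\delta}\,
    K\,N^{s\delta}\,t^{-\alpha}\,H^{-E_{s}}=2^{-\nu/r},
  \end{displaymath}
  by the definitions of $H$ and $c_{0}$. So $y_{n+1}\le2^{-\nu}y_{n}$,
  and the claim is proved. Consequently
  $\mu(\{\abs{w(t)}>H\})\le y_{n}\to0$, that is,
  $\norm{w(t)}_{\infty}\le H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extrapolation}]
  We may assume that $N:=\norm{u-\hat{u}}_{s}$ is positive and finite.
  We first treat times $t$ with $\omega t\le1$.

  Suppose that $u-\hat{u}\in L^{\infty}$. By~\eqref{eq:growth} and the
  semigroup property, the $L^{s}$- and $L^{\infty}$-norms of
  $w(\tau)=e^{-\omega\tau}(T_{\tau}u-T_{\tau}\hat{u})$ are non-increasing
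  in $\tau$. So $w$ satisfies hypothesis~(a) of Lemma~\ref{lem:levels}.
  By Lemma~\ref{lem:truncation}, it satisfies~(b) on $[0,t]$ with the
  constant $e^{\gamma}K$. Therefore, with
  $c=e\,(c_{0}e^{\gamma})^{1/E_{s}}$,
  \begin{equation}
    \label{eq:short}
    \norm{T_{t}u-T_{t}\hat{u}}_{\infty}\le c\,K^{1/E_{s}}\,
    t^{-\alpha_{s}}\,\norm{u-\hat{u}}_{s}^{\gamma_{s}}
    \qquad\text{if $\omega t\le1$.}
  \end{equation}
  If $u-\hat{u}$ is unbounded, apply~\eqref{eq:short} to
  $u_{n}=\hat{u}+\max\{-n,\min\{u-\hat{u},n\}\}$, $n\ge1$. We have
  $\norm{u_{n}-\hat{u}}_{s}\le N$, and $u_{n}\to u$ in $L^{q}$, so that
  $T_{t}u_{n}\to T_{t}u$ in $L^{q}$. By~\eqref{eq:lsc},
  inequality~\eqref{eq:short} holds for $u$ as well.

  Now let $t>0$ be arbitrary. The time $t'=(\omega+\frac{1}{t})^{-1}$
  satisfies $t'\le t$ and $\omega t'\le1$. Applying~\eqref{eq:short} at
  time $t'$ to $T_{t-t'}u$ and $T_{t-t'}\hat{u}\in\mathcal{O}$, whose
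  $L^{s}$-distance is at most $e^{\omega t}N$, we obtain~\eqref{eq:concl}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main-bis}]
  Statement~(1) is Theorem~\ref{thm:qr}. Statement~(2) follows from
  Theorem~\ref{thm:extrapolation} with $K=(C/q)^{\alpha}$, taking
  $\mathcal{O}=L^{q}$ for Theorem~\ref{thm:main} and
  $\mathcal{O}=\{u_{0}\}$ for Theorem~\ref{thm:main-bis}.

  For~(3), note that $T_{t}u_{0}=u_{0}\in L^{q}\cap L^{s}$. So by
  \eqref{eq:growth}, $T_{t}$ maps $L^{q}\cap L^{s}$ into itself and is
  Lipschitz continuous there for the $L^{s}$-norm. As $L^{q}\cap L^{s}$
  is dense in $L^{s}$, the mapping $T_{t}$ has a unique continuous
  extension to $L^{s}$. By approximation and~\eqref{eq:lsc}, this
  extension still satisfies~\eqref{eq:sinfty}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:original}]
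  Since $(\kappa-1)/\kappa=q\delta/\gamma$, we have $\delta>0$ and
  \begin{displaymath}
    \alpha^{\ast}=\frac{q}{\gamma M}\,\alpha,\qquad
    \gamma^{\ast}\theta=\frac{q}{\gamma M}\,s\delta,\qquad
    1-\gamma^{\ast}=\frac{q}{\gamma M}\,(1-\gamma).
  \end{displaymath}
  Thus $1-\gamma^{\ast}(1-\theta)=\frac{q}{\gamma M}E_{s}$. So the
  condition on $s$ is $E_{s}>0$, and \eqref{eq:original}
  and~\eqref{eq:exponents} give the same $\alpha_{s}$ and $\gamma_{s}$.

  Next, $\beta^{\ast}>0$. This is clear if $\gamma\ge1$, and if
  $\gamma<1$ it follows from
  $M>q(1-\gamma)/\gamma>1-\gamma>1-\gamma\kappa$. Hence
  $\beta_{s}>\gamma_{s}$, and $(1+\omega t)^{\alpha_{s}}$ is bounded by a
  constant multiple of $e^{\omega(\beta_{s}-\gamma_{s})t}$. Since
  $(\omega+\frac{1}{t})^{\alpha_{s}}
  =t^{-\alpha_{s}}(1+\omega t)^{\alpha_{s}}$, the corollary follows
  from~\eqref{eq:sinfty}.
\end{proof}

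\section{An example}

We close by reading off the exponents in the model case. Let
$\Sigma\subseteq\R^{d}$ be open, let $1<p<d$, and let
$A=-\Delta_{p}^{D}$ be the negative Dirichlet $p$-Laplace operator in
$L^{2}(\Sigma)$. It is $m$-completely accretive with dense domain, and
$(0,0)\in A$ (see~\cite[Section~6.1]{CH}). Sobolev's inequality
gives~\eqref{eq:GN} at $u_{0}=0$ with
\begin{displaymath}
  q=2,\qquad r=\frac{pd}{d-p},\qquad\sigma=p,\qquad\varrho=\omega=0.
\end{displaymath}
For $p\ge2$, it gives \eqref{eq:GN} with differences, by the strong
monotonicity of $\xi\mapsto\abs{\xi}^{p-2}\xi$. Here $\gamma=2/p$ and
$\delta=1/d$. So the admissible exponents are all finite $s\ge1$ with
$d(p-2)+sp>0$, and
\begin{displaymath}
  \alpha_{s}=\frac{d}{d(p-2)+sp},\qquad
  \gamma_{s}=\frac{sp}{d(p-2)+sp}.
\end{displaymath}
For $s=1$, this is the decay rate of the Barenblatt solutions.

\end{document}
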